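\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\pw}{\overline{p}_{\omega}}
\newcommand{\Pw}{\overline{P}_{\omega}}
\newcommand{\Sw}{\overline{S}_{\omega}}
\newcommand{\vt}{\vartheta}
\newcommand{\e}{\epsilon}
\newcommand{\g}{\gamma}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\allowdisplaybreaks

\begin{document}
\title[Closed forms for overpartitions related to $\omega(q)$]{Closed forms for the overpartitions related to the mock theta function $\omega(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11P81; Secondary 11F37, 11P83, 33D15}

\begin{abstract}
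Andrews, Dixit, Schultz and Yee wrote the generating function of the overpartition function $\pw(n)$ in terms of a ${}_3\phi_2$ and a series of little $q$-Jacobi polynomials. They asked whether the latter can be simplified, and whether the generating function can be represented by mock or mixed mock modular forms. We evaluate both series, and the generating function itself, in closed form. The little $q$-Jacobi series reduces to a single Lambert series, and the odd part of the generating function is $qB(q)B(-q)$, where $B(q)$ is a second order mock theta function. Our formula for the generating function is quadratic in mock modular forms. We prove that no linear formula exists, so that the function is not mixed mock modular, and we find all arithmetic progressions on which a linear formula does exist. We also determine $\pw(n)$ modulo $8$ for every $n$.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}
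Several of Ramanujan's mock theta functions count partitions with simple restrictions on the parts. Andrews, Dixit and Yee \cite{ady} showed that $q\omega(q)$, where $\omega(q)$ is of the third order, counts the partitions in which every odd part is below twice the least part. We shall see that the corresponding overpartitions are governed by the second order mock theta function \cite{mordell}, \cite{mcintosh}
\begin{equation}\label{Bdef}
B(q):=\sum_{n=0}^{\infty}\frac{(-q;q^2)_nq^n}{(q;q^2)_{n+1}}=1+2q+4q^2+6q^3+9q^4+\cdots.
\end{equation}
Here and below $0<|q|<1$, $(a)_n=(a;q)_n:=\prod_{k=0}^{n-1}(1-aq^k)$, $(a_1,\dots,a_r)_n:=(a_1)_n\cdots(a_r)_n$, and $\varphi(q):=\sum_{n\in\mathbb{Z}}q^{n^2}$.

Let $\pw(n)$ count the overpartitions of $n$ whose least part is overlined and whose odd parts are all below twice the least part. For example, $\pw(4)=5$, as is shown by $\overline{4}$, $\overline{2}+2$, $2+\overline{1}+1$, $\overline{2}+\overline{1}+1$ and $\overline{1}+1+1+1$. This function was introduced by Andrews, Dixit, Schultz and Yee \cite{adsy}. Its generating function, and that of its smallest parts function, are
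\begin{equation*}
\Pw(q):=\sum_{n=1}^{\infty}\frac{q^n(-q^{n+1})_n(-q^{2n+2};q^2)_{\infty}}{(1-q^n)(q^{n+1})_n(q^{2n+2};q^2)_{\infty}},\qquad
\Sw(q):=\sum_{n=1}^{\infty}\frac{q^n(-q^{n+1})_n(-q^{2n+2};q^2)_{\infty}}{(1-q^n)^2(q^{n+1})_n(q^{2n+2};q^2)_{\infty}}.
\end{equation*}
By means of a seven parameter transformation (see \cite{bd} for extensions), they proved \cite[Theorem 1.2]{adsy} that
\begin{equation}\label{adsymain}
\Pw(q)=-\frac{\varphi(-q)^2}{2\varphi(-q^2)}\Phi(q)+\frac{J(q)}{\varphi(-q)},
\end{equation}
where
\begin{equation*}
\Phi(q):=\sum_{n=0}^{\infty}\frac{(-1)_n(-q;q^2)_n}{(q;q^2)_n(q)_n}q^n,\qquad
J(q):=\sum_{n=0}^{\infty}\frac{(q;q^2)_n(-q)^n}{(-q;q^2)_n(1+q^{2n})}\,p_{2n}(-1;q^{-2n-1},-1:q),
\end{equation*}
and $p_{2n}(-1;q^{-2n-1},-1:q)=\sum_{k=0}^{2n}(-1)_k(-q)^k/(q)_k$ is a little $q$-Jacobi polynomial. Their Problem 1 asks whether $\Pw(q)$ can be represented by mock theta functions, mock modular forms or mixed mock modular forms, and whether $J(q)$ can be simplified. (Their Problem 2 was settled in \cite{cuitang} and \cite{fang}.)

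The closest earlier work is that of Bringmann, Jennings-Shaffer and Mahlburg \cite{bjm}. They wrote $\Pw(q)$ as a triple indefinite theta series and proved that $\Pw(q)+\frac14-\frac{1}{2\varphi(-q^2)}$ has a modular completion of weight $1$. That completion is a square plus a second term, both built from derivatives of Zwegers' $\widehat{\mu}$-function, and they accordingly describe the function as having depth two. To our knowledge it had not been proved that a mixed mock modular representation is impossible, and $J(q)$ had been evaluated only modulo $4$ \cite[Theorem 1.3]{adsy}, \cite{dixit}.

Our first result evaluates all three series in \eqref{adsymain}.

\begin{theorem}\label{main}
We have
\begin{align}
\Pw(q)&=\frac{2\Sw(q)}{\varphi(-q^2)}-qB(q)^2-\frac14\left(\frac{1}{\varphi(-q^2)}-1\right)^2,\label{mainP}\\
\Phi(q)&=\frac{\varphi(-q)^2}{2\varphi(-q^2)}+\frac{\varphi(-q^2)}{2\varphi(-q)^2}\left(1+4qB(-q)^2\right),\label{mainPhi}\\
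J(q)&=\frac{(q;q^2)_{\infty}}{2(-q;q^2)_{\infty}}+\frac{4}{\varphi(q)}\sum_{n=1}^{\infty}\left(\frac{nq^{2n}}{1+q^{2n}}+\frac{(-1)^nq^{2n(n+1)}}{(1-q^{2n})^2}+\frac{2n(-1)^nq^{2n(n+1)}}{1-q^{4n}}\right).\label{mainJ}
\end{align}
\end{theorem}

A Lambert series for $\Sw(q)$ is recalled in \eqref{spt} below. Identity \eqref{mainP} is a $q$-series counterpart of the completion in \cite{bjm}, and it ties together the two functions $\Pw$ and $\Sw$, which were treated separately in \cite{adsy}. The congruence for $J(q)$ in \cite{adsy} and \cite{dixit} is obtained by discarding the second term of \eqref{mainJ}.

\begin{corollary}\label{dissect}
We have
\begin{align}
\sum_{n=0}^{\infty}\pw(2n+1)q^{2n}&=B(q)B(-q),\label{odd}\\
\varphi(-q)^2\sum_{n=1}^{\infty}\pw(2n)q^{n}&=\sum_{n=1}^{\infty}\left(\frac{2nq^n}{1-q^n}+\frac{4(-1)^nq^{n(n+1)}}{(1-q^n)^2}+\frac{4n(-1)^nq^{n(n+1)}}{1-q^{2n}}\right)-\frac{(\varphi(-q)-1)^2}{4}.\label{even}
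\end{align}
\end{corollary}

These evaluations come from a summation with two free parameters. Put
\begin{equation*}
j(x):=(x,q/x,q)_{\infty},\qquad A(x,y):=\sum_{n=-\infty}^{\infty}\frac{(-1)^nq^{n(n+1)/2}x^n}{1-yq^n}.
\end{equation*}

\begin{theorem}\label{product}
If $x,y\neq0$ are not integral powers of $q$, then
\begin{equation}\label{prod}
\sum_{n=0}^{\infty}\frac{(x,q/x,y,q/y)_n}{(q)_{2n}}q^n=\frac{A(1,y)^2-yA(x,y)A(q/x,y)}{j(x)A(1,y)}.
\end{equation}
\end{theorem}

For $y=iq^{1/2}$, the left side was converted in \cite{bjm} into a triple sum, and products of two Appell--Lerch sums enter there through an identity of Bringmann, Rolen and Zwegers \cite[Theorem 1.3]{brz}. Theorem \ref{product} is a close relative of that identity. We prove it directly from a $q$-difference equation.

The residue of $\pw(n)$ modulo $4$ was found in \cite[Theorem 4.4]{adsy}, and it gives $\pw(4n+3)\equiv\pw(8n+6)\equiv0\pmod4$. Corollary \ref{dissect} gives the residue modulo $8$. Let $d(n)$ and $\sigma(n)$ be the number and the sum of the divisors of $n$, and let $d_i(n)$ count the divisors congruent to $i$ modulo $4$. Let $R_k(n)$ count the solutions of $n=a^2+kb^2$ in positive integers. Let $t(n)$ count the factorizations $n=ac$ in which $a>0$ is even and $c$ is either equal to $a$, or odd and greater than $a$.

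\begin{theorem}\label{mod8}
For $n\geq1$, the following congruences hold modulo $8$:
\begin{equation*}
\pw(n)\equiv\begin{cases}d_1(n)-d_3(n),&\text{if }n\equiv1\pmod4,\\ 2d(n),&\text{if }n\equiv3\pmod4,\end{cases}
\end{equation*}
\begin{equation*}
\pw(2n)\equiv2\sigma(n)-(-1)^nR_1(n)+4R_2(n)+4t(n).
\end{equation*}
In particular, $8$ divides $\pw(16n+14)$, $\pw(36n+15)$, $\pw(36n+21)$ and $\pw(36n+33)$ for all $n\geq0$.
\end{theorem}

Finally we show that the shape of \eqref{mainP} cannot be improved. Let $q=e^{2\pi i\tau}$. Let $\cK$ be the field generated by the powers $q^{\alpha}$, $\alpha\in\mathbb{Q}$, and by the meromorphic modular forms of all weights in $\frac12\mathbb{Z}$ on all subgroups of finite index in $\mathrm{SL}_2(\mathbb{Z})$, with multipliers of finite order. Define the \emph{degree} of a function to be the least $d$ for which it is a polynomial of degree $d$ over $\cK$ in finitely many mock modular forms, again of any such weights, groups and multipliers. A mixed mock modular form is a finite sum of products of a modular form and a mock modular form, so it has degree at most $1$. The same is true of any linear combination of mixed mock modular forms of different weights with rational functions of $q$ as coefficients.

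\begin{theorem}\label{degree}
\textup{(i)} The functions $\Pw(q)$ and $\Phi(q)$ have degree $2$, and $J(q)$ has degree $1$. In particular, $\Pw(q)$ is not a mixed mock modular form.

\textup{(ii)} The function $\Pw(q)$ is transcendental over the field generated by $\cK$ and all mock modular forms of weight $1/2$.

\textup{(iii)} Let $1\leq r\leq m$. The series $\sum_{n\equiv r\,(\mathrm{mod}\,m)}\pw(n)q^n$ has degree $2$ if $r\equiv3\pmod{\gcd(4,m)}$ and there is no prime $p\equiv3\pmod4$ for which $\operatorname{ord}_p(r)$ is odd and less than $\operatorname{ord}_p(m)$. In every other case it has degree $1$.
\end{theorem}

Theorems \ref{main} and \ref{degree} together answer both questions in Problem 1 of \cite{adsy}. They also show that the obstruction to mixed mock modularity in \eqref{adsymain} lies entirely in the ${}_3\phi_2$.

Section \ref{prelim} lists the $q$-series results that we need. Theorems \ref{product} and \ref{main} and Corollary \ref{dissect} are proved in Section \ref{gf}, Theorem \ref{mod8} in Section \ref{cong}, and Theorem \ref{degree} in Section \ref{mock}. Section \ref{conclude} contains two problems.

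\section{Preliminaries}\label{prelim}
The triple product identity $j(x)=\sum_{n\in\mathbb{Z}}(-1)^nq^{n(n-1)/2}x^n$ gives $j(qx)=j(1/x)=-j(x)/x$. Its finite form \cite[p.~49]{andrews} is
\begin{equation}\label{fjtp}
\frac{(x,q/x)_n}{(q)_{2n}}=\sum_{k=-n}^{n}\frac{(-1)^kq^{k(k-1)/2}x^k}{(q)_{n-k}(q)_{n+k}}.
\end{equation}
We also need the $q$-Gauss sum \cite[(1.5.1)]{gasper} and the classical partial fraction expansion of $1/j(y)$:
\begin{equation}\label{gauss}
\sum_{n=0}^{\infty}\frac{(a,b)_n}{(c,q)_n}\left(\frac{c}{ab}\right)^n=\frac{(c/a,c/b)_{\infty}}{(c,c/(ab))_{\infty}}\quad(|c|<|ab|),\qquad A(1,y)=\frac{(q)_{\infty}^3}{j(y)}.
\end{equation}
We use the abbreviations
\begin{gather*}
D(q):=\sum_{n=1}^{\infty}\sigma(n)q^n=\sum_{n=1}^{\infty}\frac{q^n}{(1-q^n)^2},\qquad T(q):=\sum_{n=1}^{\infty}(-1)^nq^{n^2},\qquad\psi(q):=\sum_{n=0}^{\infty}q^{n(n+1)/2},\\
\Lambda(q):=\sum_{n=1}^{\infty}\frac{(-1)^nq^{n(n+1)}}{(1-q^n)^2},\qquad W(q):=\sum_{n=1}^{\infty}\frac{(-1)^nnq^{n(n+1)/2}}{1-q^n},\qquad\vt:=\varphi(-q^2)=1+2T(q^2).
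\end{gather*}
The standard product formulas \cite[Chapter 1]{berndt} give
\begin{gather*}
\varphi(-q)=\frac{(q)_{\infty}}{(-q)_{\infty}}=(q)_\infty(q;q^2)_\infty,\qquad\vt=(q)_{\infty}(-q;q^2)_{\infty},\qquad\psi(q)=\frac{(q^2;q^2)_{\infty}^2}{(q)_{\infty}},\\
\varphi(q)\varphi(-q)=\vt^2,\qquad\psi(q)^2=\varphi(q)\psi(q^2).
\end{gather*}
The theorems of Jacobi and Legendre on sums of squares and triangular numbers \cite[Chapter 3]{berndt}, together with the multiplicativity of $\sigma$, give
\begin{gather}
\varphi(q)^4=1+8D(q)-32D(q^4),\qquad D(q)=q\psi(q^2)^4+3D(q^2)-2D(q^4),\label{four}\\
q\psi(q^4)^2=\sum_{n\equiv1\,(\mathrm{mod}\,4)}(d_1(n)-d_3(n))q^n.\label{two}
\end{gather}
Lastly, by \cite{mordell}, \cite{mcintosh} and by \cite[Theorem 5.1]{adsy} respectively,
\begin{align}
\vt B(q)&=\sum_{k=-\infty}^{\infty}\frac{(-1)^kq^{2k(k+1)}}{1-q^{2k+1}},\label{Blerch}\\
\vt\,\Sw(q)&=D(q)+2\Lambda(q^2).\label{spt}
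\end{align}

\section{Closed forms for the generating function of $\pw(n)$}\label{gf}
The following lemma is an instance of Bailey's lemma. We include the computation.

\begin{lemma}\label{bailey}
For $x,y$ as in Theorem \ref{product},
\begin{equation}\label{baileyeq}
(1+x)\sum_{n=0}^{\infty}\frac{(x,1/x,y,q/y)_n}{(q)_{2n}}q^n=\frac{xA(x,y)+A(1/x,y)}{A(1,y)}.
\end{equation}
\end{lemma}

\begin{proof}
Removing the common factor $(x,1/x)_n$, one checks that
\begin{equation}\label{contig}
(qx,1/x)_n+x(x,q/x)_n=(1+x)(x,1/x)_n.
\end{equation}
Apply \eqref{fjtp} to both terms on the left. Since $(1-q^{n+k+1})-q^{2k+1}(1-q^{n-k})=1-q^{2k+1}$, we obtain
\begin{equation*}
(1+x)\frac{(x,1/x)_n}{(q)_{2n}}=\sum_{k=0}^{n}\frac{(-1)^kq^{k(k-1)/2}(1-q^{2k+1})(x^{k+1}+x^{-k})}{(q)_{n-k}(q)_{n+k+1}}.
\end{equation*}
By \eqref{gauss} with $a=yq^k$, $b=q^{k+1}/y$ and $c=q^{2k+2}$,
\begin{equation*}
\sum_{n=k}^{\infty}\frac{(y,q/y)_nq^n}{(q)_{n-k}(q)_{n+k+1}}=\frac{(y,q/y)_kq^k}{(q)_{2k+1}}\frac{(q^{k+2}/y,yq^{k+1})_{\infty}}{(q^{2k+2},q)_{\infty}}=\frac{q^k}{A(1,y)(1-yq^k)(1-q^{k+1}/y)}.
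\end{equation*}
The double series over $n$ and $k$ converges absolutely, so the left side of \eqref{baileyeq} equals
\begin{equation*}
\frac{1}{A(1,y)}\sum_{k=0}^{\infty}(-1)^kq^{k(k+1)/2}(x^{k+1}+x^{-k})\left(\frac{1}{1-yq^k}-\frac{1}{1-yq^{-k-1}}\right).
\end{equation*}
Replacing $k$ by $-k-1$ in the terms containing the second fraction gives \eqref{baileyeq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
Fix $y$ and write $A(x)=A(x,y)$. Let $F(x)$ and $F^*(x)$ be the left and right sides of \eqref{prod}. The function $F$ is holomorphic for $x\neq0$, and \eqref{contig} and Lemma \ref{bailey} give
\begin{equation}\label{qdiff}
F(qx)+xF(x)=\frac{xA(x)+A(1/x)}{A(1)}.
\end{equation}
From the definition, $A(x)-yA(qx)=j(qx)$. Therefore
\begin{equation}\label{shift}
yA(qx)=A(x)+j(x)/x,\qquad yA(q/x)=A(1/x)-j(x).
\end{equation}
In particular $A(q^n)=y^{-n}A(1)$ for $n\in\mathbb{Z}$. Hence $N(x):=A(1)^2-yA(x)A(q/x)$ vanishes at all zeros of $j(x)$. These zeros are simple, so $F^*$ is also holomorphic for $x\neq0$. By \eqref{shift},
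\begin{equation*}
N(x)-N(qx)=yA(qx)A(1/x)-yA(x)A(q/x)=j(x)\left(A(x)+A(1/x)/x\right).
\end{equation*}
Since $j(qx)=-j(x)/x$, it follows that $F^*$ satisfies \eqref{qdiff} as well. The Laurent coefficients $c_n$ of $F-F^*$ thus satisfy $q^nc_n=-c_{n-1}$, that is, $c_n=(-1)^nq^{-n(n+1)/2}c_0$. The Laurent series converges only if $c_0=0$, and so $F=F^*$.
\end{proof}

The next lemma is a form of the known relation between Zwegers' $\mu(z,z)$ and the Weierstrass $\wp$-function; compare \cite{dmz}.

\begin{lemma}\label{wp}
If $x\neq0$ is not an integral power of $q$, then
\begin{equation*}
xA(1,x)A(x,x)=\sum_{n=-\infty}^{\infty}\frac{xq^n}{(1-xq^n)^2}-2W(q).
\end{equation*}
\end{lemma}

\begin{proof}
We have $A(1,qx)=-xA(1,x)$ and $A(qx,qx)=-A(x,x)/(qx)$. Hence both sides are invariant under $x\mapsto qx$, and their poles lie among the integral powers of $q$. Let $x=1-\e$. By \eqref{gauss},
\begin{equation}\label{A1}
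\e A(1,x)=\prod_{n=1}^{\infty}\left(1-\frac{\e^2q^n}{x(1-q^n)^2}\right)^{-1}=1+\e^2D(q)+O(\e^3).
\end{equation}
Subtracting termwise gives $A(x,x)-A(1,x)=-2\e W(q)+O(\e^2)$. So both sides equal $x/\e^2+2D(q)-2W(q)+O(\e)$, and Liouville's theorem shows that they coincide.
\end{proof}

Write $\vt B(q)=V_0+V_1$, where $V_0$ is even and $V_1$ is odd in $q$. By \eqref{Blerch}, and by \eqref{gauss} in base $q^4$,
\begin{equation}\label{V01}
V_0=\sum_{k=-\infty}^{\infty}\frac{(-1)^kq^{2k(k+1)}}{1-q^{4k+2}}=\psi(q^2)^2,\qquad V_1=\sum_{k=-\infty}^{\infty}\frac{(-1)^kq^{2k^2+4k+1}}{1-q^{4k+2}}.
\end{equation}
Lemma \ref{wp} in base $q^4$ with $x=q^2$ becomes
\begin{equation}\label{V0V1}
qV_0V_1=2D(q^2)-2D(q^4)-2W(q^4).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Let
\begin{align*}
U(y)&:=\sum_{k=-\infty}^{\infty}\frac{(-1)^kq^{2k(k+1)}}{1-yq^{2k}}=\frac{1}{1-y}+\sum_{k=1}^{\infty}(-1)^kq^{2k^2}\left(\frac{q^{2k}}{1-yq^{2k}}-\frac{1}{y-q^{2k}}\right),\\
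V(y)&:=\sum_{k=-\infty}^{\infty}\frac{(-1)^kq^{2k(k+1)}}{1-yq^{2k+1}}.
\end{align*}
Then $V(\pm1)=\vt B(\pm q)$ by \eqref{Blerch}. Split the series $A(\pm iq^{1/2},y)$ according to the parity of $n$, and use $\sum_{k\in\mathbb{Z}}(-1)^kq^{2k(k+1)}=0$. This gives $A(\pm iq^{1/2},y)=U(y)\mp iq^{1/2}V(y)/y$. As $j(iq^{1/2})=\vt$, Theorem \ref{product} with $x=iq^{1/2}$ reads
\begin{equation}\label{special}
\sum_{n=0}^{\infty}\frac{(y,q/y)_n(-q;q^2)_n}{(q)_{2n}}q^n=\frac{A(1,y)^2-yU(y)^2-qV(y)^2/y}{\vt A(1,y)}.
\end{equation}
At $y=-1$ the left side is $\Phi(q)$, while $A(1,-1)=\varphi(-q)^2/2$ and $U(-1)=\vt/2$. This proves \eqref{mainPhi}.

Now let $y=1-\e$. The $n$th term of $\Pw(q)$ equals $(q)_{n-1}(q)_n(-q;q^2)_nq^n/(\vt\,(q)_{2n})$, so the left side of \eqref{special} is $1+\e\vt\Pw(q)+O(\e^2)$. On the right side,
\begin{equation*}
\frac{q^{2k}}{1-yq^{2k}}-\frac{1}{y-q^{2k}}=-1-\e\left(1+\frac{2q^{2k}}{(1-q^{2k})^2}\right)+O(\e^2),
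\end{equation*}
and hence
\begin{align*}
\e U(y)&=1-\e T(q^2)-\e^2\left(T(q^2)+2\Lambda(q^2)\right)+O(\e^3),\\
\e^2yU(y)^2&=1-\e\vt+\e^2\left(T(q^2)^2-4\Lambda(q^2)\right)+O(\e^3).
\end{align*}
Insert this and \eqref{A1} in \eqref{special}, and compare the coefficients of $\e$. The result is
\begin{equation}\label{key}
\vt^2\Pw(q)=2D(q)+4\Lambda(q^2)-T(q^2)^2-q(V_0+V_1)^2.
\end{equation}
By \eqref{spt}, this is \eqref{mainP}.

Finally, \eqref{adsymain}, \eqref{mainPhi} and \eqref{key} give
\begin{align}
\frac{\vt^2J(q)}{\varphi(-q)}&=\vt^2\Pw(q)+\frac{\varphi(-q)^4+\vt^2}{4}+q(V_0-V_1)^2\nonumber\\
&=\frac{\vt}{2}+2D(q)+\frac{\varphi(-q)^4-1}{4}+4\Lambda(q^2)-4qV_0V_1\label{Jlin}\\
&=\frac{\vt}{2}+4\left(D(q^2)-2D(q^4)+\Lambda(q^2)+2W(q^4)\right),\nonumber
\end{align}
where the last step uses \eqref{four} and \eqref{V0V1}. Since $\vt^2/\varphi(-q)=\varphi(q)$ and $D(q)-2D(q^2)=\sum_{n\geq1}nq^n/(1+q^n)$, we have proved \eqref{mainJ}.
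\end{proof}

\begin{proof}[Proof of Corollary \ref{dissect}]
By \eqref{four} and \eqref{V01}, the odd part of $D(q)$ is $qV_0^2$. The odd part of the right side of \eqref{key} is therefore $q(V_0^2-V_1^2)=q\vt^2B(q)B(-q)$, which proves \eqref{odd}. By \eqref{four} and \eqref{V0V1}, its even part is
\begin{equation}\label{evenshort}
2D(q^2)+4\Lambda(q^2)+4W(q^4)-T(q^2)^2.
\end{equation}
Replacing $q^2$ by $q$ gives \eqref{even}.
\end{proof}

\section{Congruences modulo $8$ for $\pw(n)$}\label{cong}

\begin{proof}[Proof of Theorem \ref{mod8}]
The odd part of $\Pw(q)$ is $q(V_0^2-V_1^2)/\vt^2$. Since $V_0=\varphi(q^2)\psi(q^4)$ and $\varphi(q^2)\equiv\vt\pmod4$, we have $qV_0^2/\vt^2\equiv q\psi(q^4)^2\pmod8$. The terms $k$ and $-k-1$ of $V_1$ are equal. Moreover $\vt\equiv1\pmod2$, and $f(q)^2\equiv f(q^2)\pmod2$ for every $f\in\mathbb{Z}[[q]]$. Hence
\begin{equation*}
-\frac{qV_1^2}{\vt^2}\equiv4\sum_{k=0}^{\infty}\frac{q^{(2k+1)(2k+3)}}{1-q^{4(2k+1)}}=4\sum_{n\equiv3\,(\mathrm{mod}\,4)}\frac{d(n)}{2}q^n\pmod8,
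\end{equation*}
because the Lambert series counts the factorizations $n=ac$ with $a$ odd, $c>a$ and $c\equiv a+2\pmod4$. Together with \eqref{two}, this proves the first congruence.

Next, multiply \eqref{even} by $\varphi(-q)^2=1+4T(q)+4T(q)^2$, whose square is $1$ modulo $8$. In the notation of \eqref{evenshort} we get
\begin{equation*}
\sum_{n=1}^{\infty}\pw(2n)q^n\equiv2D(q)-T(q)^2+4T(q)^3+4\left(T(q)^4+\Lambda(q)+W(q^2)\right)\pmod8.
\end{equation*}
Here $T(q)^2=\sum(-1)^nR_1(n)q^n$. Modulo $2$ we have $T(q)^3\equiv T(q)T(q^2)\equiv\sum R_2(n)q^n$ and
\begin{equation*}
T(q)^4+\Lambda(q)+W(q^2)\equiv\sum_{a=1}^{\infty}q^{4a^2}+\sum_{a=1}^{\infty}\frac{(a+1)q^{a(a+1)}}{1-q^{2a}}\equiv\sum_{n=1}^{\infty}t(n)q^n.
\end{equation*}
This proves the second congruence.

If $n\equiv7\pmod8$, then $4\mid\sigma(n)$ and $R_1(n)=R_2(n)=t(n)=0$. If $n\equiv21$ or $33\pmod{36}$, then $\operatorname{ord}_3(n)=1$, and so $d_1(n)=d_3(n)$. Lastly, $d(36n+15)=2d(12n+5)$ is a multiple of $4$, since $12n+5$ is never a square.
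\end{proof}

\section{Representations by mock modular forms}\label{mock}

\subsection{Notation}
Let $\mathbb{H}$ be the upper half-plane and let $\Theta(\tau):=\varphi(q)$. For $\g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(4)$, the quotient $\nu_{\g}:=(\Theta\circ\g)/\Theta$ is a root of unity times $(c\tau+d)^{1/2}$. For $k\in\frac12\mathbb{Z}$ put $f|_k\g:=\nu_{\g}^{-2k}(f\circ\g)$. The letter $G$ denotes a subgroup of finite index in $\Gamma_0(4)$. Any multiplier of finite order can be removed by shrinking $G$. Let $\cM_k$ be the space of meromorphic functions on $\mathbb{H}$ that are fixed by some $G$ in weight $k$. We impose no condition at the cusps.

Let $\cR$ be the field of meromorphic functions on $\mathbb{H}$ that continue meromorphically to a neighborhood of every real point, with finitely many exceptions. It contains each $q^{\alpha}$ and each $\nu_{\g}$, and it is stable under $f\mapsto f\circ\g$. Let $\cL$ be the field generated by $\cR$ and all the $\cM_k$. Then $\cL$ is also stable under $\Gamma_0(4)$, and $\cK\subseteq\cL$.

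A mock modular form $f$ of weight $k$ is the holomorphic part of a harmonic Maass form \cite{bfor}. Thus $f+g^*$ is fixed by some $G$ in weight $k$, where $g$ is a weakly holomorphic modular form of weight $2-k$, which we call the shadow, and
\begin{equation*}
g^*(\tau):=\int_{-\overline{\tau}}^{i\infty}\frac{g(w)\,dw}{(-i(w+\tau))^{k}}.
\end{equation*}
The integral is regularized termwise if it diverges. We have
\begin{equation}\label{cocycle}
f|_k\g-f=g^*-g^*|_k\g\in\cR\qquad(\g\in G).
\end{equation}
Indeed, the part of the integral from $i$ to $i\infty$ is holomorphic for $\operatorname{Im}\tau>-1$. The part from $-\overline{\tau}$ to $i$ changes under $|_k\g$ by an integral over a fixed compact path in $\mathbb{H}$, and such an integral is holomorphic across $\mathbb{R}$. We also recall that for $h\in\mathbb{Q}$, the translate $f(\tau+h)$ is mock modular with shadow $g(\tau-h)$.

\subsection{Three lemmas}

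\begin{lemma}\label{disjoint}
Let $h_i\in\cM_{k_i}$ for $1\leq i\leq n$, and suppose that those of any one weight are linearly independent over $\mathbb{C}$. Then $h_1,\dots,h_n$ are linearly independent over $\cR$.
\end{lemma}

\begin{proof}
Suppose that $\sum r_ih_i=0$ nontrivially, with $r_i\in\cR$. We may assume that no $r_i$ is zero. Let $G$ fix every $h_i$, and let $k=\max k_i$. There is a real interval on which all the $r_i$ are holomorphic and nonzero. It contains the attracting fixed point $\xi$ of some hyperbolic $\g\in G$, because such points are dense in $\mathbb{R}$. For $\tau\in\mathbb{H}$ we have $\g^{l}\tau\to\xi$ as $l\to\infty$, and hence $|\nu_{\g^l}(\tau)|\to\infty$. Evaluate the relation at $\g^l\tau$, divide by $\nu_{\g^l}(\tau)^{2k}$, and let $l\to\infty$. We obtain $\sum_{k_i=k}r_i(\xi)h_i(\tau)=0$, a contradiction.
\end{proof}

The first paragraph of the next proof is the classical argument of Ostrowski and Kolchin (see \cite{kolchin}), with automorphisms in place of derivations.

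\begin{lemma}\label{alg}
Let $f_1,\dots,f_n$ be mock modular forms of weights $k_1,\dots,k_n$ that are algebraically dependent over $\cL$. Then, for some $k$, a nontrivial $\mathbb{C}$-linear combination of the $f_i$ with $k_i=k$ lies in $\cM_k+\cR$.
\end{lemma}

\begin{proof}
By \eqref{cocycle} there is a $G$ such that $r_{i,\g}:=f_i|_{k_i}\g-f_i\in\cR$ for all $i$ and all $\g\in G$. The functions $u_i:=\Theta^{-2k_i}f_i$ satisfy $u_i\circ\g=u_i+\Theta^{-2k_i}r_{i,\g}$. Let $\g$ act on $\cL[X_1,\dots,X_n]$ by composing the coefficients with $\g$ and replacing $X_i$ by $X_i+\Theta^{-2k_i}r_{i,\g}$. Among the nonzero polynomials that vanish at $(u_1,\dots,u_n)$, choose a monic $P$ whose leading monomial in the graded lexicographic order is least. Its image under $\g$ also vanishes at $(u_1,\dots,u_n)$ and has the same leading term, so it equals $P$. The action commutes with partial differentiation. A suitable derivative of $P$ of order $\deg P-1$ is therefore an invariant polynomial $\sum c_iX_i-a$ in which the $c_i$ are not all zero. Invariance means that the $c_i$ are fixed by $G$ and that
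\begin{equation}\label{cobound}
a\circ\g-a=\sum_{i=1}^ng_ir_{i,\g}\quad(\g\in G),\qquad\text{where }g_i:=c_i\Theta^{-2k_i}\in\cM_{-k_i}.
\end{equation}

Write $a=a_1/a_2$, where $a_1$ and $a_2$ are finite sums of terms $rh$, with $r\in\cR$ and $h\neq0$ in some $\cM_k$. We may assume that the coefficients $r$ belonging to any one weight in $a_2$ are linearly independent over $\mathbb{C}$. Shrink $G$ so that it fixes all these forms $h$. Choose $\tau_0\in\mathbb{H}$ at which they, and the nonzero $g_i$, are finite and nonzero.

Let $\mathcal{A}$ be the ring generated by $\cR$ and the $G$-invariant elements of the spaces $\cM_k$ that are finite at $\tau_0$. By Lemma \ref{disjoint}, the rule
\begin{equation*}
rh\longmapsto h(\tau_0)\,r\,z^{2k}\qquad(r\in\cR,\ h\in\cM_k)
\end{equation*}
defines a ring homomorphism $\lambda$ from $\mathcal{A}$ to the field $\cR((z))$ of formal Laurent series. Our choices ensure that $\lambda(a_2)\neq0$. The map $\lambda$ commutes with $\g\in G$ if we let $\g$ act on $\cR((z))$ by $\sum r_lz^l\mapsto\sum(r_l\circ\g)\nu_{\g}^lz^l$.

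Choose $k$ so that some $g_i$ with $k_i=k$ is nonzero, and let $\rho\in\cR$ be the coefficient of $z^{-2k}$ in $\lambda(a_1)/\lambda(a_2)$. Clear the denominators in \eqref{cobound}, apply $\lambda$, and divide again. The coefficients of $z^{-2k}$ then give
\begin{equation*}
\rho|_k\g-\rho=\sum_{k_i=k}g_i(\tau_0)r_{i,\g}\qquad(\g\in G).
\end{equation*}
This says that $\sum_{k_i=k}g_i(\tau_0)f_i-\rho\in\cM_k$.
\end{proof}

\begin{lemma}\label{nontrivial}
Let $f$ be a mock modular form of weight $k>0$ with shadow $g\neq0$. Suppose that $\int_0^{\infty}|g(x+iv)|(1+v)^{-k}\,dv<\infty$ for every $x\in\mathbb{Q}$. Then $f\notin\cM_k+\cR$.
\end{lemma}

\begin{proof}
Suppose that $f-\rho\in\cM_k$ with $\rho\in\cR$. Then $\rho+g^*$ is fixed by some $G$. Since $g^*$ has a positive integral period, so does $\rho$; call it $N$. The orbit of $\infty$ under $G$ is dense in $\mathbb{R}$, so we can choose $\g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G$ with $c\neq0$ such that $\rho$ is holomorphic at $a/c$. The usual change of variable in $g^*$ gives
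\begin{equation}\label{period}
(\rho|_k\g)(\tau)-\rho(\tau)=g^*(\tau)-(g^*|_k\g)(\tau)=i\int_0^{\infty}\frac{g(d/c+iv)\,dv}{(v-i(\tau+d/c))^k}.
\end{equation}
Replace $\tau$ by $\tau+lN$ and let $l\to\infty$. The first term tends to $0$, because $\g(\tau+lN)\to a/c$ and $k>0$. The integral tends to $0$ by dominated convergence. Hence $\rho=0$.

Taking $\tau=-d/c+iu$ in \eqref{period}, we now see that $\int_0^{\infty}g(d/c+iv)(v+u)^{-k}\,dv=0$ for all $u>0$. Insert $\Gamma(k)(v+u)^{-k}=\int_0^{\infty}s^{k-1}e^{-s(v+u)}\,ds$, and apply Fubini's theorem. Two applications of the uniqueness theorem for Laplace transforms give $g=0$, a contradiction.
\end{proof}

The integrability hypothesis holds for all cusp forms $g$. It also holds for $k=3/2$ and $g=\varphi(-q^2)$, since then $g(x+iv)=O(1+v^{-1/2})$.

\subsection{Proof of Theorem \ref{degree}}
Two known mock modular forms are involved. The first is $\cB(\tau):=q^{1/2}B(q)$. By \eqref{V01},
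\begin{equation*}
\cB(\tau)=\frac{\eta(4\tau)^5}{\eta(2\tau)^4}-i\mu(2\tau,2\tau;4\tau),
\end{equation*}
where $\eta$ is Dedekind's function and $\mu$ is Zwegers' function. By \cite[Theorems 1.11 and 1.16]{zwegers}, $\cB$ is mock modular of weight $1/2$, and its shadow is a nonzero multiple of
\begin{equation}\label{shadow}
\eta(4\tau)^3=\sum_{a\geq1,\ a\text{ odd}}(-1)^{(a-1)/2}a\,q^{a^2/2}.
\end{equation}
The second is
\begin{equation*}
M(\tau):=\sum_{n=1}^{\infty}\overline{\mathrm{spt1}}(n)q^n+\frac{E_2(\tau)-4E_2(2\tau)}{12\varphi(-q)},
\end{equation*}
where $E_2(\tau)=1-24D(q)$, and $\overline{\mathrm{spt1}}(n)$ counts the smallest parts in all overpartitions of $n$ with odd smallest part. It is mock modular of weight $3/2$, and its shadow is a nonzero multiple of $\varphi(-q)$; see \cite{blo} and \cite[proof of Proposition 4.1]{abl}. The series in the definition of $M$ is twice the difference of the series in \cite[(5.1), (5.2)]{adsy}, that is, $2(\Lambda(q)+D(q)-2D(q^2))/\varphi(-q)$. Hence
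\begin{equation}\label{MLambda}
\varphi(-q)M(\tau)=2\Lambda(q)+4D(q^2)-\tfrac14.
\end{equation}
By \eqref{four} and \eqref{MLambda}, identity \eqref{key} becomes
\begin{equation}\label{mockform}
\Pw(q)=-\cB(\tau)^2+\frac{2M(2\tau)}{\vt}+\frac{\varphi(q)^4}{4\vt^2}+\frac{1}{2\vt}-\frac14.
\end{equation}

We shall use the lemmas in the following way. Given a finite set of mock modular forms, choose in each weight $k$ a maximal subset that is linearly independent over $\mathbb{C}$ modulo $\cM_k+\cR$. Call the union of these subsets a \emph{basis} of the set. By Lemma \ref{alg}, a basis is algebraically independent over $\cL$. Every form in the set is the sum of an element of $\cL$ and a $\mathbb{C}$-linear combination of basis elements of its own weight.

We begin with (iii), and denote the series there by $P_{m,r}$. For an odd residue class $s$ modulo $2m$, let
\begin{equation*}
\cB_s(\tau):=\frac{1}{2m}\sum_{l=0}^{2m-1}e^{-\pi isl/m}\,\cB(\tau+l/m).
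\end{equation*}
This consists of the terms $q^{n/2}$ of $\cB$ with $n\equiv s\pmod{2m}$. It is not zero, since all coefficients in \eqref{Bdef} are positive. It is mock modular, and its shadow is a nonzero multiple of the cusp form made up of the terms of \eqref{shadow} with $a^2\equiv-s\pmod{2m}$.

Let $I$ be the set of classes $-a^2$ modulo $2m$ with $a$ odd. If $s\notin I$, the shadow vanishes and $\cB_s\in\cK$. The shadows for $s\in I$ are nonzero and have disjoint supports. By Lemma \ref{nontrivial}, the $\cB_s$ with $s\in I$ are therefore linearly independent modulo $\cM_{1/2}+\cR$. Now \eqref{mockform} gives
\begin{equation}\label{sieve}
P_{m,r}=-\sum_{s+s'\equiv2r\,(\mathrm{mod}\,2m)}\cB_s\cB_{s'}+E,
\end{equation}
where $E$ is a $\cK$-linear combination of $1$ and the weight $3/2$ forms $M(2\tau+2l/m)$, $0\le l<m$.

Consider any other polynomial representation of $P_{m,r}$. Choose a basis, containing the $\cB_s$ with $s\in I$, of the set of mock modular forms that occur in it or in \eqref{sieve}. Rewriting the two representations in this basis does not raise their degrees, and by algebraic independence it produces the same polynomial. There are two cases.

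If $s+s'\equiv2r\pmod{2m}$ has a solution with $s,s'\in I$, this polynomial has a nonzero quadratic part. Hence $P_{m,r}$ has degree $2$. If there is no such solution, then \eqref{sieve} is linear over $\cK$, and the coefficient of the basis element $\cB_{-1}$ is $-2\cB_{2r+1}\neq0$. Hence $P_{m,r}$ has degree $1$.

The first case occurs precisely when $a^2+b^2\equiv-2r\pmod{2m}$ has a solution in odd integers. Putting $a=u+v$ and $b=u-v$, this becomes
\begin{equation*}
u^2+v^2\equiv-r\pmod m,\qquad u+v\text{ odd}.
\end{equation*}
On $\mathbb{Z}_2$, the values of $u^2+v^2$ with $u+v$ odd form the set $1+4\mathbb{Z}_2$. On $\mathbb{Z}_p$, the form takes every value if $p\equiv1\pmod4$, and it takes exactly $0$ and the elements of even valuation if $p\equiv3\pmod4$. The Chinese remainder theorem now gives the criterion in (iii).

For (ii), take any finite set of mock modular forms of weight $1/2$ that includes $\cB$, and adjoin $M(2\tau)$. By Lemma \ref{nontrivial}, $M(2\tau)$ belongs to every basis of this set. It is therefore transcendental over the field generated by $\cL$ and the other forms. By \eqref{mockform}, so is $\Pw(q)$.

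For (i), the case $m=r=1$ of (iii) shows that $\Pw(q)$ has degree $2$. By \eqref{four}, \eqref{Jlin} and \eqref{MLambda}, $J(q)$ is a $\cK$-linear combination of $1$, $\cB(\tau)$ and $M(2\tau)$, in which the coefficient of $M(2\tau)$ is $2\varphi(-q)/\vt\neq0$. So $J(q)$ has degree $1$, and then \eqref{adsymain} shows that $\Phi(q)$ has degree $2$. \qed

\section{Concluding remarks and further problems}\label{conclude}
Our proofs are analytic, although \eqref{mainP} and \eqref{odd} involve only generating functions of partitions and overpartitions.

\medskip
\textbf{Problem 1.} Prove \eqref{odd} by a sign-reversing involution on pairs of the objects counted by $B(q)$.
\medskip

Theorem \ref{degree} shows that no arithmetic progression makes the generating function of $\pw(n)$ modular. Its proof works only in characteristic zero, so it does not rule out congruences, and we leave the following question open.

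\medskip
\textbf{Problem 2.} Is there an arithmetic progression on which $\pw(n)$ vanishes identically modulo an odd prime?

\end{document}
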